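\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ket}[1]{\ensuremath{\left|{#1}\right\rangle}}
\newcommand{\bra}[1]{\ensuremath{\left\langle{#1}\right|}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Detection of infinite-dimensional transverse entanglement in phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two narrow coincidence peaks, recorded in two pairs of detection
planes, show that a photon pair is entangled. We prove that when the
peaks are Gaussian, the same test shows that the Schmidt number is
infinite, however mixed the state and however small the violation.
The planes are arbitrary, the threshold is optimal, and the proof
gives an explicit inequality for each finite Schmidt number. We also
prove that every entangled Gaussian state, even a bound entangled
one, has infinite Schmidt number.
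\end{abstract}

\maketitle

The transverse variables of down-converted photons are a standard
source of high-dimensional entanglement \cite{walborn10}. This
entanglement is usually detected by inserting the widths of near- and
far-field coincidence peaks \cite{howell04} into the inequality of
Duan, Giedke, Cirac and Zoller (DGCZ) \cite{duan00} or its product
form \cite{mancini02}. Between these zones the intensity correlations
can disappear \cite{chan07}. Tasca \emph{et al.} \cite{tasca08} showed
that the DGCZ violation is recovered when signal and idler undergo
fractional Fourier transforms (FRFTs) whose orders satisfy
$\alpha_s+\alpha_i=0$ (mod $2\pi$), and the method was later extended
to three pairs of planes \cite{paul16}. Such a test establishes that
the Schmidt number \cite{terhal00}, which counts the entangled
dimensions of a mixed state, is at least two.

Larger Schmidt numbers can be certified from second moments
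\cite{shahandeh13,mishra26}, from the entanglement of formation
\cite{giedke03,adesso26,gao26}, and from phase-space
quasiprobabilities \cite{liu25}. For squeezed thermal states, the
standard model of a noisy source, the reported bounds are finite. For
example, Liu \emph{et al.} \cite{liu25} certify $\lceil 2/\delta\rceil$
dimensions, where $\delta<2$ is the DGCZ sum of variances. For a weak
violation this is again two. On the structural side, Shchukin and van
Loock \cite{shchukin26} recently showed that an entangled Gaussian
state has no separable component of nonzero weight. To our knowledge,
the actual Schmidt number of these noisy states has not been
determined.

In this Letter, we prove that it is infinite, and that intensity
correlations alone force this conclusion. If the coincidence peaks in
any two pairs of planes are Gaussian and violate the separability
bound for those planes, then the state has no component of finite
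Schmidt number. The state itself need not be pure or Gaussian, and
Gaussian envelopes on the peaks suffice. The same conclusion holds for
every entangled Gaussian state of any number of modes. This extends
the result of Ref.~\cite{shchukin26} from Schmidt number one to all
finite Schmidt numbers. Both statements come with quantitative
versions.

Our method replaces variances by exponential moments. An exponential
of a global variable is a local filter, so it preserves the Schmidt
rank. A finite list of Schmidt coefficients must contain a gap, and
antisymmetrizing several copies of the state up to that gap produces
almost a product state. Antisymmetrization is a classical way to
handle singular values and rank \cite{weyl49,gour05,luecking08}, and
our estimate at the gap is related to the bounds on variances in terms
of Schmidt coefficients in Refs.~\cite{giedke03,adesso26}. For product
states, the two-plane result is a form of Hardy's uncertainty
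principle \cite{hardy33}.

We use the dimensionless variables of Ref.~\cite{tasca08}, with
$[\hat\rho_j,\hat q_j]=i$ for $j=s,i$. A detector behind an FRFT of
order $\alpha$ measures
$\hat\rho^{\,j}_{\alpha}=\cos\alpha\,\hat\rho_j+\sin\alpha\,\hat q_j$.
More generally, let each party have finitely many canonical pairs
(modes), and consider $k$ global variables
$\hat u_l=\hat X_l+\hat Y_l$. Here $\hat X_l$ and $\hat Y_l$ are real
linear combinations of the signal and idler variables, respectively.
Write $[\hat X_l,\hat X_n]=i(\Omega_s)_{ln}$ and
$[\hat Y_l,\hat Y_n]=i(\Omega_i)_{ln}$. The covariance matrix $V$ of
the $\hat X_l$ obeys $V\pm i\Omega_s/2\ge0$ in any state. Taking the
trace in an eigenbasis of $i\Omega_s$ gives
\begin{equation}\label{eq:ur}
\sum_l\Delta^2(X_l)\ge\tfrac12\|\Omega_s\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Separable states therefore
satisfy the known criterion \cite{duan00,hyllus06}
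\begin{equation}\label{eq:sep}
\sum_l\Delta^2(u_l)\ge\kappa\equiv
\tfrac12\left(\|\Omega_s\|_1+\|\Omega_i\|_1\right).
\end{equation}

For $\xi\in\mathbb{R}^k$, define
\begin{equation}\label{eq:Lambda}
M(\xi)=\langle e^{\xi\cdot\hat u}\rangle,\qquad
\Lambda(\xi)=\tfrac12\ln\left[M(\xi)M(-\xi)\right].
\end{equation}
The value $\Lambda(\xi)\in[0,\infty]$ is determined by the coincidence
distribution of the local variables $\xi\cdot\hat X$ and
$\xi\cdot\hat Y$. For a Gaussian peak it equals
$\Delta^2(\xi\cdot u)/2$. A state has Schmidt number at most $d$ if it
lies in the trace-norm closed convex hull of the pure states of
Schmidt rank at most $d$ \cite{shirokov13}. The Schmidt number is
infinite if there is no such $d$. For a free parameter $0<t<1$, put
\begin{equation}\label{eq:const}
\tau=\frac{1-t}{1+t},\qquad
K_d=\ln\frac{1}{t^{d-1}(1-t^2)} .
\end{equation}
We will prove that \emph{every state of Schmidt number at most $d$
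satisfies}
\begin{equation}\label{eq:main}
\overline{\Lambda}(r)\ge\frac{\tau\kappa}{2k}\,r^2-K_d
\end{equation}
\emph{for all $r>0$ and $0<t<1$}, where $\overline\Lambda(r)$ is the
mean of $\Lambda$ over the sphere $|\xi|=r$. The dimension enters only
through the additive constant. The coefficient of $r^2$ can be brought
arbitrarily close to its separable value by taking $t$ small.

For the DGCZ variables $\hat u_1=\hat\rho_s-\hat\rho_i$ and
$\hat u_2=\hat q_s+\hat q_i$ we have $\kappa=2$. The point
$\xi_\alpha=r(\cos\alpha,\sin\alpha)$ gives
$\xi_\alpha\cdot\hat u=r(\hat\rho^{\,s}_{\alpha}-\hat\rho^{\,i}_{-\alpha})$,
so the mean runs over exactly the planes $\alpha_s+\alpha_i=0$ of
Ref.~\cite{tasca08}:
\begin{equation}\label{eq:scan}
\frac1\pi\int_0^\pi\Lambda(\xi_\alpha)\,d\alpha\ge\frac{\tau r^2}{2}-K_d .
\end{equation}
The DGCZ inequality is the lowest order in $r$ of the case $d=1$,
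$t\to0$.

We first consider \emph{regular} states, by which we mean finite
mixtures of vectors of Schmidt rank at most $d$, each containing
finitely many Hermite-Gauss (Fock) components. On such vectors,
products of exponentials of linear variables depend analytically on
their parameters and obey the Baker-Campbell-Hausdorff (BCH) formula.
We will construct a convex function $f\ge0$ on $\mathbb{R}^k$ with
\begin{equation}\label{eq:f}
f(0)=0,\qquad \nabla^2f\ge\tau\kappa,\qquad f\le\Lambda+K_d ,
\end{equation}
where the Laplacian is taken in the sense of distributions. Then
$f-\tau\kappa|\xi|^2/2k$ is subharmonic, and the mean value inequality
gives Eq.~\eqref{eq:main}.

Take a regular pure state $\ket\Psi$ of Schmidt rank $d'\le d$, and
set $\ket{\Psi_\xi}=e^{\xi\cdot\hat u/2}\ket\Psi$. The filter is a
tensor product of injective operators. Hence $\ket{\Psi_\xi}$ has
Schmidt coefficients $c_1\ge\dots\ge c_{d'}>0$, which are continuous
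in $\xi$ and satisfy $\sum_nc_n^2=M(\xi)$. Define
\begin{equation}\label{eq:Phi}
\Phi(\xi)=\max_{1\le m\le d'}\frac1m\sum_{n=1}^m z_n,\qquad
z_n=2\ln\frac{c_n(\xi)}{t^{n-1}} .
\end{equation}
This continuous function stays within a fixed distance of $\ln M$:
\begin{equation}\label{eq:sandwich}
\ln(1-t^2)\le\Phi-\ln M\le(d-1)\ln(1/t).
\end{equation}
The upper bound follows from $c_n^2\le M$. For the lower bound, let
$y_n=\Phi+2(n-1)\ln t$. By Eq.~\eqref{eq:Phi}, all partial sums of
$y_n-\ln c_n^2$ are nonnegative. Since the $c_n^2$ decrease, convexity
of the exponential and summation by parts give
\[
\sum_n\left(e^{y_n}-c_n^2\right)\ge\sum_nc_n^2\left(y_n-\ln c_n^2\right)\ge0 ,
\]
so that $M\le e^\Phi/(1-t^2)$.

Now fix $\xi$, and let $m$ attain the maximum in Eq.~\eqref{eq:Phi}.
Comparison with the averages of $m-1$ and $m+1$ terms gives
$z_m\ge\Phi\ge z_{m+1}$, where $c_{d'+1}=0$ and $z_{d'+1}=-\infty$.
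There is thus a gap,
\begin{equation}\label{eq:gap}
c_{m+1}\le t\,c_m .
\end{equation}
Project $\ket{\Psi_\xi}^{\otimes m}$ onto the antisymmetric subspaces
of the $m$ signal copies and of the $m$ idler copies. The result is
\begin{equation}\label{eq:slater}
\ket{\Xi_\xi}=\sum_{|I|=m}\Big(\prod_{n\in I}c_n\Big)\ket{A_I}\ket{B_I},
\end{equation}
where $\ket{A_I}$ and $\ket{B_I}$ are the normalized Slater
determinants of the Schmidt vectors with labels in $I$. This is again
a Schmidt decomposition. Its largest coefficient is
$P(\xi)=c_1\cdots c_m$, and by Eq.~\eqref{eq:gap} all the others are
at most $tP(\xi)$. Therefore
\begin{equation}\label{eq:split}
\ket{\Xi_\xi}=P(\xi)\big(\ket A\ket B+\ket E\big),
\end{equation}
where $\ket E$ has Schmidt coefficients at most $t$, and its local
supports are orthogonal to $\ket A$ and $\ket B$.

Next we move from $\xi$ to $\xi+\eta$, keeping $m$ fixed. Let $\hat x$
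be the sum of $\eta\cdot\hat X$ over the $m$ copies, minus its mean in
$\ket A$. Define $\hat y$ in the same way from $\eta\cdot\hat Y$ and
$\ket B$. These operators commute with the antisymmetrizers. Also,
$[\eta\cdot\hat u,\xi\cdot\hat u]$ is an imaginary number. Up to a
phase, the BCH formula then gives
\[
\ket{\Xi_{\xi+\eta}}=e^{\ell(\eta)}\,e^{\hat x/2}\otimes e^{\hat y/2}\ket{\Xi_\xi},
\]
with $\ell$ real and linear. Write
\begin{equation}\label{eq:Q}
Q\equiv\bra A\hat x^2\ket A+\bra B\hat y^2\ket B=m\,\eta^TH\eta ,
\end{equation}
with $H\ge0$. Sums over $m$ copies have commutator matrices
$m\Omega_s$ and $m\Omega_i$, so Eq.~\eqref{eq:ur} implies
$\Tr H\ge\kappa$.

The largest Schmidt coefficient $P(\xi+\eta)$ is at least the modulus
of the overlap of $\ket{\Xi_{\xi+\eta}}$ with any unit product vector.
We test with $e^{\tau\hat x/2}\ket A\otimes e^{\tau\hat y/2}\ket B$,
whose norm is $1+\tau^2Q/4+O(|\eta|^3)$. Apart from the factor
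$e^{\ell}P(\xi)$, the first term of Eq.~\eqref{eq:split} contributes
$1+(1+\tau)^2Q/8+O(|\eta|^3)$ to the overlap. By orthogonality, the
second contributes
\[
\tfrac14(1+\tau)^2\bra A\bra B\hat x\otimes\hat y\ket E+O(|\eta|^3),
\]
and this matrix element has modulus at most
$t\,\|\hat xA\|\,\|\hat yB\|\le tQ/2$. Our choice of $\tau$ gives
\[
\frac{(1+\tau)^2(1-t)}{8}-\frac{\tau^2}{4}=\frac{\tau}{4},
\]
and hence
$\ln P(\xi+\eta)\ge\ln P(\xi)+\ell+\tau Q/4-O(|\eta|^3)$. The function
$(2/m)\ln P-(m-1)\ln t$ is at most $\Phi$ everywhere and equals $\Phi$
at $\xi$. Consequently,
\begin{equation}\label{eq:support}
\Phi(\xi+\eta)\ge\Phi(\xi)+\frac{2\ell(\eta)}{m}
+\frac\tau2\,\eta^TH\eta-O(|\eta|^3).
\end{equation}

A bound of this form holds at every $\xi$. For any $\nu>0$, it shows
that the mean of $\Phi-(\tau\kappa/2k-\nu)|\xi|^2$ over all
sufficiently small spheres about a given point strictly exceeds the
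value at that point. The difference between this function and a
harmonic one therefore has no interior maximum, so the function is
subharmonic. Letting $\nu\to0$ gives $\nabla^2\Phi\ge\tau\kappa$. The
same argument along straight lines, using $H\ge0$, shows that $\Phi$
is convex.

For a regular mixture, let $F$ be the weighted mean of the functions
$\Phi$ of its members. It is convex, and $\nabla^2F\ge\tau\kappa$.
Equation~\eqref{eq:sandwich} and concavity of the logarithm give
$F\le\ln M+(d-1)\ln(1/t)$ and $F(0)\ge\ln(1-t^2)$. Thus
$f(\xi)=[F(\xi)+F(-\xi)]/2-F(0)$ is convex and nonnegative and
satisfies Eq.~\eqref{eq:f}. This proves Eq.~\eqref{eq:main} for
regular states.

Equation~\eqref{eq:scan} uses a continuum of planes, but two pairs are
enough. Let $k=2$, and suppose we know only that, for $0\le r\le T$,
\begin{equation}\label{eq:axes}
\Lambda(r,0)\le\frac{\delta_1r^2}{2}+b,\qquad
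\Lambda(0,r)\le\frac{\delta_2r^2}{2}+b ,
\end{equation}
with $\delta_1,\delta_2>0$. \emph{If
$\delta\equiv\delta_1+\delta_2<\tau\kappa$, a state of Schmidt number
at most $d$ must satisfy}
\begin{equation}\label{eq:two}
K_d+b\ge\frac{\tau\kappa-\delta}{32\,e}\,
\exp\left(-\frac{4\delta}{\tau\kappa-\delta}\right)T^2 .
\end{equation}

To show this we apply Carleman's formula \cite{levin96} to $f$ in a
quarter disk of radius $R=T/2$. Let $r_0=Re^{-L}$ with $L>0$. In polar
coordinates, put
\[
G=h(r)\sin2\theta,\qquad
h=r^2\left[\min(r_0^{-4},r^{-4})-R^{-4}\right].
\]
The function $G$ is nonnegative, vanishes on the boundary of the
quarter disk, and is harmonic except at $r=r_0$, where $h'$ jumps by
$-4/r_0^3$. Green's identity reads
\begin{multline}\label{eq:green}
\int G\,\nabla^2f=\int_0^R\left[f(r,0)+f(0,r)\right]\frac{2h}{r}\,dr\\
+J(R)-J(r_0),
\end{multline}
where
\[
J(r)=\frac4{r^2}\int_0^{\pi/2}f(r\cos\theta,r\sin\theta)\sin2\theta\,d\theta .
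\]
We apply it to mollifications of $f$, which keep the bound on the
Laplacian and converge locally uniformly. Direct integration gives
$\int_0^Rhr\,dr=L$ and $\int_0^R(h/r)\,dr=r_0^{-2}-R^{-2}$. The left
side is thus at least $\tau\kappa L$. With $K=K_d+b$,
Eqs.~\eqref{eq:f} and \eqref{eq:axes} bound the integral on the right
by $\delta L+4K(r_0^{-2}-R^{-2})$. On the outer arc, convexity gives
\[
f(\xi)\le\frac{f(2\xi_1,0)+f(0,2\xi_2)}2
\le\delta_1\xi_1^2+\delta_2\xi_2^2+K,
\]
so $J(R)\le2\delta+4K/R^2$. Finally, $J(r_0)\ge0$ because $f\ge0$.
Collecting terms,
\[
(\tau\kappa-\delta)L-2\delta\le 4K/r_0^2=16Ke^{2L}/T^2 ,
\]
and the choice $L=\frac12+2\delta/(\tau\kappa-\delta)$ yields
Eq.~\eqref{eq:two}.

It remains to remove the restriction to regular states. Let $\hat N$
be the sum of the number operators of all modes, and let
$\hat S=e^{-\epsilon\hat N}$ with $\epsilon>0$. This is a local
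filter, so it preserves regularity and cannot raise the Schmidt
number. Let $\hat w=\xi\cdot\hat u$ have variance $v$ in the ground
state of $\hat N$. On finite Fock superpositions, normal ordering and
the BCH formula give
\begin{align*}
\hat Se^{\hat w}\hat S&=e^{(v/2)\coth\epsilon}\,\hat D\hat S^2\hat D^\dagger,\\
e^{\hat w/2}\hat S&=e^{(v/8)\sinh2\epsilon}\,\hat S\hat D'e^{(\hat w/2)\cosh\epsilon},
\end{align*}
where $\hat D$ and $\hat D'$ are unitary displacements. These vectors
form a core for the exponentials of $\hat w$, so that
\begin{align}
\|\hat Se^{\hat w}\hat S\|&\le e^{(v/2)\coth\epsilon},\label{eq:bounded}\\
\hat Se^{\hat w}\hat S&\le e^{(v/4)\sinh2\epsilon}\,e^{\hat w\cosh\epsilon},\label{eq:dominated}
\end{align}
the latter as quadratic forms. Any state $\omega$ of Schmidt number at
most $d$ is a trace-norm limit of regular states, because local
truncation does not raise the Schmidt rank. Filter these states with
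$\hat S$ and normalize. By Eq.~\eqref{eq:bounded}, their functions $M$
converge to that of $\hat S\omega\hat S/\Tr(\omega\hat S^2)$,
uniformly on bounded sets. By Eq.~\eqref{eq:dominated}, there are then
regular states with
\[
\Lambda_{\rm reg}(\xi/\cosh\epsilon)\le\Lambda_\omega(\xi)+o(1)
\]
as $\epsilon\to0$, uniformly on any given bounded set.
Equations~\eqref{eq:main} and \eqref{eq:two} have bounds that are
continuous in $r$, $T$, $\delta$ and $b$, so both hold for $\omega$.

We can now treat two arbitrary pairs of planes, $(\alpha_s,\alpha_i)$
and $(\beta_s,\beta_i)$, with arbitrary real gains $g_1$ and $g_2$:
\[
\hat u_1=\hat\rho^{\,s}_{\alpha_s}-g_1\hat\rho^{\,i}_{\alpha_i},\qquad
\hat u_2=\hat\rho^{\,s}_{\beta_s}-g_2\hat\rho^{\,i}_{\beta_i}.
\]
Here $\kappa=\kappa_s+\kappa_i$, with
$\kappa_s=|\sin(\beta_s-\alpha_s)|$ and
$\kappa_i=|g_1g_2\sin(\beta_i-\alpha_i)|$. Suppose that the
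distribution of each $u_l$ is bounded by some constant times a
Gaussian of variance $\delta_l$. Then Eq.~\eqref{eq:axes} holds for
all $T$ with a fixed $b$. Rescaling $\hat u_1$ and $\hat u_2$ by
reciprocal factors leaves $\kappa$ unchanged and makes
$\delta=2\sqrt{\delta_1\delta_2}$. If $\delta<\kappa$, we choose $t$
with $\delta<\tau\kappa$, and Eq.~\eqref{eq:two} fails for large $T$,
whatever the value of $d$. Hence \emph{the Schmidt number is infinite
whenever the two envelopes satisfy}
\begin{equation}\label{eq:infinite}
2\sqrt{\delta_1\delta_2}<|\sin(\beta_s-\alpha_s)|+|g_1g_2\sin(\beta_i-\alpha_i)| .
\end{equation}
Moreover, if $\omega\ge p\,\omega'$ for a state $\omega'$ and a weight
$p>0$, the distributions of $\omega'$ lie under the same envelopes
multiplied by $1/p$. Every component of $\omega$ therefore has
infinite Schmidt number.

The threshold in Eq.~\eqref{eq:infinite} is that of the product
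criterion for mere entanglement \cite{mancini02}, and it cannot be
improved. Indeed, let $\kappa_s,\kappa_i>0$ and
$2\sqrt{\delta_1\delta_2}\ge\kappa$. The variances
$\Delta^2(X_l)=\delta_l\kappa_s/\kappa$ and
$\Delta^2(Y_l)=\delta_l\kappa_i/\kappa$ obey the local uncertainty
relations, so a product of Gaussian states has exactly the Gaussian
peaks of variances $\delta_1$ and $\delta_2$. Two Gaussian peaks thus
either are compatible with a product state or require infinitely many
entangled dimensions.

Let us turn to an arbitrary entangled Gaussian state $\omega$. We
remove its first moments by local displacements, and let $V$ be the
covariance matrix of the vector $\hat R$ of all canonical variables.
It is known that $\omega$ violates Eq.~\eqref{eq:sep} for suitable
$\hat u_l$ \cite{hyllus06}, and we recall why. A Gaussian state is
separable if $V\ge V_s\oplus V_i$ for some physical local covariance
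matrices \cite{werner01}. Such $V$ form a closed convex set that is
stable under addition of positive matrices. There is therefore a
$Z\ge0$ with $\Tr ZV<\inf\Tr Z(V_s\oplus V_i)$, and a small
perturbation makes $Z>0$. The infimum is the sum of the symplectic
eigenvalues of the two diagonal blocks of $Z$. For
$\hat u=Z^{1/2}\hat R$ these are the positive eigenvalues of
$i\Omega_s$ and $i\Omega_i$, whose sum is $\kappa$. The covariance
matrix $\Gamma$ of $\hat u$ then has $\Tr\Gamma=\Tr ZV<\kappa$.

Since $M(\xi)=\exp(\xi^T\Gamma\xi/2)$, any state $\omega'$ with
$\omega\ge p\,\omega'$ has
$\overline\Lambda(r)\le r^2\,\Tr\Gamma/2k-\ln p$. For
$\tau\kappa>\Tr\Gamma$ and large $r$, this contradicts
Eq.~\eqref{eq:main} for every $d$. Thus \emph{every entangled Gaussian
state, and every component of it, has infinite Schmidt number.}

This includes the bound entangled Gaussian state of Werner and Wolf
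\cite{werner01}, which has two modes per party. Liu \emph{et al.}
\cite{liu25} obtained unbounded Schmidt numbers by taking more and
more copies of such a state. They asked whether comparable values can
be certified for a few-mode state with positive partial transpose.
Equation~\eqref{eq:main} certifies any value on a single copy. There
is also a consequence for channels. A channel that is not entanglement
breaking leaves every pure state with full-rank marginals entangled
\cite{shirokov13}. Taking a product of two-mode squeezed vacua as the
input, we see that a Gaussian channel either breaks all entanglement
or transmits entanglement of infinite Schmidt number.

The result for Gaussian states is stable in the following sense.
\emph{For each entangled Gaussian state $\omega$ there is a constant
$C$ such that}
\begin{equation}\label{eq:distance}
\|\omega-\omega'\|_1\ge e^{-Cd}
\end{equation}
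\emph{for all $d$ and all $\omega'$ of Schmidt number at most $d$.} To
see this, take $v_0$ with $v\le v_0|\xi|^2$. Fix $t$ and $\epsilon$ so
small that
$\Gamma'=\Gamma\cosh^2\epsilon+(v_0/2)\sinh(2\epsilon)\,\mathbf{1}$
has $\Tr\Gamma'<\tau\kappa$, and let $p_0=\Tr(\omega\hat S^2)$.
Suppose that
\[
\|\omega-\omega'\|_1\le\tfrac12p_0\,e^{-(v_0r^2/2)\coth\epsilon}.
\]
Then $\Tr(\omega'\hat S^2)\ge p_0/2$. We apply
Eq.~\eqref{eq:dominated} to $\omega$ and Eq.~\eqref{eq:bounded} to
$\omega'-\omega$. The normalized state proportional to
$\hat S\omega'\hat S$ then has $M\le(4/p_0)\exp(\xi^T\Gamma'\xi/2)$ on
the sphere $|\xi|=r$, and Eq.~\eqref{eq:main} requires
\[
(\tau\kappa-\Tr\Gamma')\,r^2/2k\le K_d+\ln(4/p_0).
\]
This is false when $r^2$ is a sufficiently large fixed multiple of
$d$, which proves Eq.~\eqref{eq:distance}.

Exponential decay is the true behavior when one party has a single
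mode. In that case $\omega$ is a mixture of displaced copies of a pure
Gaussian state whose Schmidt coefficients form a geometric sequence of
some ratio $t_0<1$. Keeping $d$ of them changes $\omega$ by at most
$2t_0^d$ in trace norm. The Schmidt number needed to reproduce
$\omega$ within an error $\mathcal{E}$ is therefore of exact order
$\ln(1/\mathcal{E})$. We do not claim that Eq.~\eqref{eq:distance} has
the optimal order when both parties have several modes.

As an illustration, consider the measurements of
Ref.~\cite{tasca08} at $\alpha_s=5\pi/4$, $\alpha_i=3\pi/4$ and in the
conjugate planes. The peaks were fitted with Gaussians, and the
reported variances are $0.038$ and $0.069$. For a squeezed thermal
state with this product of variances, the witness of
Ref.~\cite{liu25} gives 20 dimensions. By Eq.~\eqref{eq:infinite}, no
state of finite Schmidt number reproduces the two fitted curves. This
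is a statement about the fits, since finite data cannot verify a
Gaussian tail to infinity. Equations~\eqref{eq:scan} and
\eqref{eq:two} say what a finite range is worth. If $\Lambda$ has its
Gaussian value in all planes $\alpha_s+\alpha_i=0$ at one radius $r$,
the left side of Eq.~\eqref{eq:scan} is $0.107\,r^2/4$, and $t=1/2$
gives $d>0.2\,r^2$. Estimating $\Lambda$ requires control of the
unobserved tails, more so than estimating a variance. Furthermore, the
truncation above shows that, for a two-mode Gaussian source, no method
can certify a dimension that grows faster than the logarithm of the
number of pairs.

In conclusion, Gaussian intensity correlations that reveal transverse
entanglement, in any two pairs of planes, also imply that the
entanglement is infinite-dimensional. A finite Schmidt number allows
the variances to fall below the separable bound, but it does not allow
Gaussian tails to do so. For the same reason, the Schmidt number of a
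bipartite Gaussian state is either one or infinite. The proofs use
only the canonical commutation relations, so they apply equally to
time and frequency, to field quadratures and to mechanical
oscillators.

\end{document}
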